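\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Blow-up in repulsive cross-diffusion systems]{Finite-time blow-up in repulsive
cross-diffusion systems for multi-species populations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multi-species Busenberg--Travis system, which is the localization limit of nonlocal
population models, is shown to have smooth positive solutions that become unbounded in
finite time. This happens on the torus in every space dimension and for every value of the
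linear diffusivity. The interaction matrix is symmetric and positive definite, all its
entries are positive, and the number of species is large. It follows that bounded weak
solutions need not exist, which answers a question of J\"ungel, Portisch, and Zurek.
The proof constructs a self-similar profile from a trajectory that slides along convex
obstacles, and it replaces each obstacle by an additional species.
\end{abstract}

\keywords{Cross diffusion, population dynamics, finite-time blow-up, self-similar
solutions, bounded weak solutions, localization limit.}

\subjclass[2020]{35K40, 35K55, 35B44, 35C06, 35Q92.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The subject of this paper is the cross-diffusion system
\begin{equation}\label{1.eq}
  \pa_t u_i-\sigma\Delta u_i=\diver(u_i\na p_i[u]),\quad
  p_i[u]=\sum_{j=1}^n a_{ij}u_j\quad\mbox{in }\T^d,\ t>0,\ i=1,\ldots,n,
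\end{equation}
with initial datum $u(0)=u^0$. Here, $\T^d$ is the torus of dimension $d\ge1$,
$\sigma\ge 0$, and $A=(a_{ij})$ is a constant matrix. The density $u_i$ of the $i$th
species moves down the gradient of the pressure $p_i[u]$, and $a_{ij}>0$ means that
species $j$ repels species $i$. Models of this type go back to Busenberg and Travis
\cite{BuTr83}, and \eqref{1.eq} was derived from interacting particles in \cite{CDJ19}.

If $A$ is symmetric and positive definite, the system is parabolic for positive densities
and dissipates the Shannon and Rao entropies
$$
  \sum_{i=1}^n\int_{\T^d}u_i(\log u_i-1)dx,\qquad \frac12\int_{\T^d}u\cdot Au\,dx.
$$
J\"ungel, Portisch, and Zurek \cite{JPZ22} used this structure to obtain global weak
solutions as limits of solutions to nonlocal systems. For smooth kernels, their nonlocal
solutions are bounded, but the bounds degenerate in the limit. They stated the existence
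of \emph{bounded} weak solutions to \eqref{1.eq} as an open problem
\cite[Section 2]{JPZ22}. Boundedness is a hypothesis of the partial regularity theory in
\cite{BRZ22} and of the weak-strong uniqueness theory in \cite{GHJ26}, and it is the first
estimate needed to continue the local classical solutions of Amann \cite{Ama93}.

The known answers are affirmative and concern special cases. For two species and
$\sigma=0$, Lauren\c{c}ot and Matioc \cite{LaMa23} found polynomial entropies of every
degree and deduced an $L^\infty$ bound. Geltner, Heitzinger, and J\"ungel \cite{GHJ26}
obtained bounded solutions in a special case with an arbitrary number of species. For
$n>2$, the equations for further entropies are overdetermined; see \cite{CJZ26}.

For general parabolic systems, singularities can develop from smooth data. Examples are
due to Star\'a and John \cite{StJo95} for $d\ge3$ and to Mooney \cite{Moo17} for $d=2$.
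There, as in Tao's work on defocusing wave systems \cite{Tao16}, the coefficient functions
are fitted to a prescribed singular solution. We borrow this point of view. It does not
apply directly, however, since \eqref{1.eq} contains only finitely many constants.

We show that the answer to the question of \cite{JPZ22} is negative, already in one space
dimension and for purely repulsive interactions.

\subsection{Description of the approach}

For $d=1$ and $\sigma=0$, the function
\begin{equation}\label{1.ss}
  u^*(x,t)=\lambda^{-\gamma}U(x/\lambda),\quad
  \lambda=\big((2+\gamma)|t|\big)^{1/(2+\gamma)},\quad t<0,
\end{equation}
solves \eqref{1.eq} on the real line if
\begin{equation}\label{1.prof}
  \gamma U_i+yU_i'=\big(U_i(AU)_i'\big)',\quad y\in\R,\ i=1,\ldots,n.
\end{equation}
The main task is to solve \eqref{1.prof} with $\gamma>0$ and $U_i\sim|y|^{-\gamma}$ at
infinity. We work first in a limit $\gamma\to0$ in which some species are so abundant that
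their equations become linear. We also insert a force $\ell$ into the relation between the
flux $J$ and the pressure gradient. With a free force, profiles are easy to find. The
problem is to produce the force by further species.

The key observation is that a very mobile species of small mass, whose density is tied to
an affine function $c+N\cdot u$ of the other densities, acts as a rigid obstacle
$c+N\cdot u\ge0$, provided that $N\cdot J<0$ at the contact points. An obstacle pushes in
the normal direction. Thus, the forces that can be produced satisfy
\begin{equation}\label{1.cond}
  \ell\cdot J<0,\qquad \ell\cdot u'=0,\qquad
  \ell(s)\cdot(u(r)-u(s))\ge0\quad\mbox{for all }r,s.
\end{equation}
The first two conditions are local; they reflect the dissipation of the Rao and Shannon
entropies. We construct a profile with $\ell\cdot J<0<\ell\cdot u'$ and remove the excess
in the second inequality by a fast spiral, as in Nash's construction of isometric
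embeddings \cite{Nas54}. The third condition is global. We achieve it by splitting one
species into many, each of which nearly vanishes at one point.

The obstacles are then replaced by species, one at a time. A Brouwer degree argument
shows that an exact profile survives each replacement. The last replacement adds a large
rank-one matrix to $A$ and makes all entries positive. Finally, since $u^*$ is large near
the singularity, the term $\sigma\Delta u_i$ is a perturbation, and the solution can be
transferred to the torus by linearization.

Our results are the following:
\begin{itemize}
\item existence of a positive self-similar blow-up profile;
\item finite-time $L^\infty$ blow-up for \eqref{1.eq} for all $d\ge1$ and $\sigma\ge0$;
\item nonexistence of bounded weak solutions, and failure of uniform $L^\infty$ bounds in
the localization limit.
\end{itemize}

Section \ref{sec.main} contains the precise statements. Forced profiles are constructed in
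Section \ref{sec.forced}, the force is realized by obstacles in Section \ref{sec.obst},
and the obstacles are removed in Section \ref{sec.rem}. Blow-up on the torus is proved in
Section \ref{sec.blow}. Appendix \ref{aux} contains four auxiliary lemmas.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}\label{sec.main}

Our matrices satisfy the following hypothesis:
\begin{itemize}
\item[(H)] $A\in\R^{n\times n}$ is symmetric and positive definite, and $a_{ij}>0$ for all
$i,j$.
\end{itemize}
This implies all assumptions made on $A$ in \cite{JPZ22}, with detailed-balance weights
$\pi_i=1$.

\begin{theorem}[Self-similar profile]\label{thm.prof}
There exist $n_0\in\N$ and $\gamma_0\in(0,1/2)$ such that for all $n\ge n_0$ and
$\gamma\in(0,\gamma_0)$, there are a matrix $A$ satisfying {\rm(H)} and a smooth solution
$U:\R\to(0,\infty)^n$ to \eqref{1.prof} for which $|y|^\gamma U_i(y)$ has finite positive
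limits as $y\to\pm\infty$, $i=1,\ldots,n$, and $U'=O(|y|^{-1-\gamma})$.
\end{theorem}

We identify $\T^d$ with $[-1/2,1/2)^d$.

\begin{theorem}[Finite-time blow-up]\label{thm.blow}
Let $n$, $\gamma$, $A$ be as in Theorem \ref{thm.prof}. For every $d\ge1$ and
$\sigma\ge0$, there exist $T,C>0$ and a solution $u\in C^\infty(\T^d\times[0,T);\R^n)$ to
\eqref{1.eq} such that
\begin{equation}\label{2.rate}
  C^{-1}\le\big(|x_1|^{2+\gamma}+T-t\big)^{\gamma/(2+\gamma)}u_i(x,t)\le C
  \quad\mbox{in }\T^d\times[0,T),\ i=1,\ldots,n.
\end{equation}
In particular, $u^0=u(0)$ is smooth and positive, and $\|u_i(t)\|_{L^\infty(\T^d)}$ grows
like $(T-t)^{-\gamma/(2+\gamma)}$ for every species.
\end{theorem}

Let $Q_T=\T^d\times(0,T)$. A \emph{bounded weak solution} in $Q_T$ is a distributional
solution to \eqref{1.eq} with nonnegative components in
$L^\infty(Q_T)\cap L^2(0,T;H^1(\T^d))$. Its time derivative lies in
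$L^2(0,T;H^{-1}(\T^d))$, so the initial datum is attained in $L^2(\T^d)$.

We recall the localization theorem of \cite{JPZ22}. Let $\sigma>0$ and replace $p_i[u]$ by
$\sum_j K_{ij}^\eps*u_j$, where $(K_{ij}^\eps)$ is a positive definite kernel of the form
$a_{ij}\eps^{-d}B(|x|/\eps)$, with $B(|\cdot|)$ continuous, compactly supported, and of unit
mass. The weak solutions $u^\eps$ constructed there have $(u_i^\eps)^{1/2}$ bounded in
$L^2(0,T;H^1(\T^d))$, and every sequence $\eps\to0$ has a subsequence along which they
converge in $L^1(Q_T)$ to a weak solution to \eqref{1.eq}.

\begin{corollary}[Nonexistence of bounded weak solutions]\label{cor}
Let $A$, $T$, $u^0$ be as in Theorem \ref{thm.blow}. Then \eqref{1.eq} has no bounded weak
solution in $Q_T$ with initial datum $u^0$. If $\sigma>0$, the nonlocal solutions with this
datum satisfy $\|u^\eps\|_{L^\infty(Q_T)}\to\infty$ as $\eps\to0$.
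\end{corollary}

The proof gives no explicit value for $n_0$, and the smallest number of species that
allows for blow-up remains unknown. The initial data are special; we make no claim about
the stability of the blow-up.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Forced profiles}\label{sec.forced}

A \emph{model} consists of a symmetric positive definite matrix $A$, mobilities
$m_i=\alpha_i+\kappa_iu_i$ with $\kappa_i\ge0$, and a vector $\Gamma$ such that
$\kappa_i\Gamma_i=\gamma\in[0,1/2]$ does not depend on $i$. We study
\begin{equation}\label{3.ode}
  J'=\Gamma m+yu',\qquad Au'=J/m-\ell,\qquad m>0,
\end{equation}
where $\Gamma m$ and $J/m$ are taken componentwise and $\ell$ is called the \emph{force}.
If $\kappa_i>0$, we may \emph{normalize} species $i$: we replace $(u_i,J_i,\ell_i)$ by
$(m_i/\kappa_i^2,J_i/\kappa_i,\kappa_i\ell_i)$ and multiply the $i$th row and column of $A$
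by $\kappa_i$. This gives $m_i=u_i$ and $\Gamma_i=\gamma$, and it preserves $\ell\cdot J$,
$\ell\cdot u'$, and the signs of the entries of $A$. If all species are normalized and
$\ell=0$, then \eqref{3.ode} is \eqref{1.prof}.

A species is \emph{linear} if $m_i=1$. Until the end of Section \ref{sec.rem}, we have
$\gamma=0$, and $\Gamma_i\neq0$ only for linear species. Thus,
$$
  J'=\Gamma+yu',\qquad\mbox{and}\quad M:=yu-J\quad\mbox{satisfies}\quad M'=u-\Gamma.
$$
Lemma \ref{lem.tail} associates to vectors $u^\pm$ with $m(u^\pm)>0$ two force-free
solutions near $\pm\infty$, the \emph{tails}. They satisfy
$$
  u=u^\pm-\Gamma\log|y|+O(y^{-2}),\qquad J=O(|y|^{-1}).
$$
A \emph{forced profile} is a smooth solution to \eqref{3.ode} on $\R$ that coincides with
tails near $\pm\infty$ and whose force satisfies $\Gamma\cdot\ell=0$ and vanishes for
$y\le0$.

If $N\perp\Gamma$, then $N\cdot u$ is continuous on $[-\infty,\infty]$. We call $N$
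\emph{admissible} if all global minimum points of $N\cdot u$ lie in $(0,\infty)$ and
$N\cdot J<0$ at these points. We say that $N$ is \emph{supporting at} $s\in\R$ if $s$ is
the only global minimum point, $N\cdot u''(s)>0$, and $N\cdot J(s)<0$. Admissibility
persists when $N\cdot u$ and $N\cdot J$ are changed slightly, uniformly and locally
uniformly, respectively. The supporting property persists if, in addition, the changes of
$s$ and of $N\cdot u$ in $C^2_{\rm loc}$ are small and $N\cdot u'(s)=0$ is retained.

We often add a \emph{decoupled species} to a forced profile. This means that we enlarge
$A$ by a diagonal entry $a_{ii}>0$, set $\Gamma_i=0$, choose any $(u_i,J_i)$ with
$J_i'=yu_i'$ and $J_i\in C_c^\infty(0,\infty)$, and define $\ell_i=J_i/m_i-a_{ii}u_i'$.

\begin{proposition}[Relaxed profile]\label{prop.relax}
There exist $0<a<b$ and a forced profile with $\Gamma=e_1$, $m_2=u_2$, $a_{21}>0$, and
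$a_{i1}\ge0$ for all $i$, such that:
\begin{itemize}
\item[(i)] $\ell=0$ outside $(a,b)$, and $\ell\cdot J<0<\ell\cdot u'$ in $(a,b)$;
\item[(ii)] near $a$ and $b$, we have $J_2u_2'<0$ and $\ell=ge_2$ with $|g|^{1/2}$ smooth;
\item[(iii)] $M_2(a)<0<M_2(b)$;
\item[(iv)] there are supporting vectors $N^a$ at $a$ and $N^b$ at $b$;
\item[(v)] $-e_{i_0}$ is admissible for some $i_0\ge3$.
\end{itemize}
\end{proposition}

\begin{proof}
We work with $a=0$ until the last step. For $k\in\N$, let
\begin{equation}\label{3.phi}
  \phi_k(y)=\int_0^\infty e^{yt-kt^2}dt,\quad\mbox{so that}\quad 2k\phi_k'=1+y\phi_k.
\end{equation}
An uncoupled linear species with diagonal entry $2k$ and $\Gamma_k=1$ has the left tail
$u_k'=\phi_k(y)$ and the right tail $u_k'=-\phi_k(-y)$, with $J_k=2ku_k'$.

{\em Step 1: Two linear species.}
Let $A=\operatorname{diag}(2,4)$, $\Gamma=(1,1)$, $f=(-1,1)$, and $\ell=gf$ with a smooth
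function $g$ supported in $[0,b]$. The solution that continues the right tail is given by
\begin{equation}\label{3.J}
  J_k(y)=-2k\phi_k(-y)+f_k\int_y^\infty\frac{s}{2k}e^{-(s^2-y^2)/(4k)}g(s)ds,\quad y\ge0.
\end{equation}
The kernel of the integral has mass one. Since $\phi_k(-y)\sim1/y$, we can fix $Y>2$ such
that $f\cdot J\le-1/y$ on the right tail for $y\ge Y$. For large $b$, choose
$g=1/(4y)$ on $[Y,b-1]$, $0<g\le1/(4y)$ on $[b-1,b)$, and $g<0$ on $(0,1/2)$, with
$|g|^{1/2}$ smooth near $0$ and $b$.

The solution joins a left tail at $y=0$ if $J_k(0)=2k\phi_k(0)=\sqrt{\pi k}$ for $k=1,2$,
because $u^-$ is free. These are two linear conditions on $g$ with linearly independent
kernels. We meet them by the choice of $g$ in $(1,2)$, keeping $g$ bounded uniformly in $b$.

Set $\beta=\ell\cdot J$. By \eqref{3.J}, $\beta$ is bounded on $[0,Y]$ uniformly in $b$, and
$f\cdot J\le-1/(2y)$ for $y\ge Y$. Hence, $\beta<0$ on $[Y,b)$ and $y\beta\le-1/(8y)$ on
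$[Y,b-1]$. Since $1/y$ is not integrable, we can fix $b$ such that
\begin{equation}\label{3.gain}
  \int_y^{b-1}s\beta(s)ds<0\quad\mbox{for }0\le y<b-1.
\end{equation}
The formulas for the tails give $f\cdot u'<0<f\cdot J$ at $y=0$ and
$f\cdot J<0<f\cdot u'$ at $y=b$. Thus, both inequalities of (i) hold in $(0,b)$ near the
endpoints. Steps 2--4 change the force only in compact subsets of $(0,b)$.

{\em Step 2: The inequality $\ell\cdot J<0$.}
For small $\eta>0$, the function $F(y)=-\int_y^{b-1}(s\beta+\eta)ds$ is positive on
$[0,b-1)$, by \eqref{3.gain}. Extend it by zero to the right. Then $F'>y\beta$ a.e.\ in
$(0,b)$, with a locally uniform margin. This remains true after multiplication by a
nondecreasing cut-off function that vanishes near $0$ and equals one outside an initial
interval on which $\beta<0$. By mollification, we obtain $0\le G\in C_c^\infty(0,b)$ with
$G'>y\beta$ in $(0,b)$. Let $\chi\in C_c^\infty(0,b)$ equal one near the support of $G$,
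and set $R=\chi\sqrt{2G+\delta}$. For small $\delta>0$, we have $RR'>y\beta$ in $(0,b)$.

Add a decoupled linear species with diagonal entry $\Lambda$ and flux $R/\sqrt\Lambda$. It
contributes $R^2/\Lambda-RR'/y$ to $\ell\cdot J$. For large $\Lambda$, it follows that
$\ell\cdot J<0$ in $(0,b)$.

{\em Step 3: The inequality $\ell\cdot u'>0$.}
For small $h>0$, take a smooth function $V\ge1$ with
$$
  V=1\ \mbox{ for }y\le1,\qquad V=2\ \mbox{ for }y\ge1+h,\qquad \int_1^{1+h}Vdy=1+2h.
$$
Set $M_V=\int_0^yV$ and $J_V=yV-M_V$. Then $J_V'=yV'$, the support of $J_V$ lies in
$[1,1+h]$, and $|J_V|\le CV$. Hence, $\int J_V^2/V\le C$ uniformly in $h$. On the other
hand,
$$
  S:=\frac{J_VV'}{V}=(J_V-M_V\log V)'+V\log V,
$$
and $L_h:=\int_1^{1+h}V\log V\to\infty$ as $h\to0$ by Jensen's inequality. An integration by
parts over $[1,1+h]$ shows that $S/L_h$ tends to the Dirac mass at $1$ in the norm of
$C^1([1,2])'$.

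For $c,r>0$, consider the decoupled species $u_i=cV(y/r)$ with $m_i=u_i$ and
$J_i=crJ_V(y/r)$. As $a_{ii}\to0$, its contributions to $\ell\cdot u'$ and $\ell\cdot J$
tend to $cS(y/r)$ and $cr^2(J_V^2/V)(y/r)$. Choose a nonzero function
$0\le\omega\in C_c^\infty(0,b)$ with $\ell\cdot u'+\omega>0$ in $(0,b)$. As $h\to0$,
$$
  \int S\Big(\frac yr\Big)\frac{\omega(r)dr}{rL_h}
  =\int\omega\Big(\frac yt\Big)\frac{S(t)dt}{tL_h}\to\omega(y),\qquad
  \int r^2\frac{J_V^2}{V}\Big(\frac yr\Big)\frac{\omega(r)dr}{rL_h}\to0
$$
uniformly, with supports in a fixed compact subset of $(0,b)$. We fix a small $h$, replace
the integrals by Riemann sums, and add the corresponding finitely many species with small
diagonal entries. Then (i) holds. Any of these species satisfies (v), since
$J_V=yV-\int_0^yV>0$ at the maximum points of $V$, which lie in $(1,1+h)$.

{\em Step 4: Supporting vectors.}
Let $s\in\{0,b\}$. There is a smooth function $W$ on $\R$ with a unique global minimum at
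$s$, $W''(s)>0$, and
\begin{equation}\label{3.W}
  W'\in C_c^\infty(\R),\quad W'(y)=-W'(-y)\mbox{ for }y\ge b-1,\quad
  \int_{-\infty}^syW'dy<0=\int_\R yW'dy.
\end{equation}
Indeed, adding a positive bump lowers $\int yW'$, while adding a step that rises away from
the origin increases it. For $s=0$, take $W'$ supported in $(-1,1)$ and use these
operations first in $(-1,0)$ and then in $(0,1)$. For $s=b$, take $W$ nondecreasing on
$[b,\infty)$ with $W(-y)=W(y)+1$ for $y\ge b-1$, and use them in $(-1,0)$.

By Lemma \ref{lem.dense}, we can approximate $W'$ on $(-\infty,1]$, in
$C^1\cap L^1(|y|dy)$, by a finite sum $\Phi=\sum_{k\ge3}c_k\phi_k$ with $\sum c_k=0$. Since
$W'(-s)=0$, we may require that $\Phi(-s)=0$. Patching with cut-off functions and making a
small correction in $(1,2)$, we find $\widetilde W$ such that
$$
  \widetilde W'(y)=\Phi(y)\mbox{ for }y\le\tfrac12,\qquad
  \widetilde W'(y)=-\Phi(-y)\mbox{ for }y\ge b-\tfrac12,
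$$
and such that $\widetilde W$ still has a unique nondegenerate global minimum at $s$ and
satisfies the integral conditions in \eqref{3.W}.

For each $k$ occurring for $s=0$ or $s=b$, add a linear species $w_k$ with diagonal entry
$2k$, no off-diagonal entries, and component $\eta$ in $\Gamma$. For $\eta=0$, we may take
$w_k=0$. For small $\eta>0$, Lemma \ref{lem.corr} restores a forced profile by a small
additional force in $(1,2)$, so (i) and (v) persist. Outside $(1,2)$, $w_k'$ is $\eta$
times the tail described after \eqref{3.phi}. Therefore,
$\zeta=\widetilde W-\eta^{-1}\sum c_kw_k$ satisfies $\zeta'\in C_c^\infty(0,b)$. Moreover,
$\int y\zeta'=0$, since $y\sum c_kw_k'$ is the derivative of a combination of fluxes that
vanish at $\pm\infty$. We can thus add $\delta\zeta$ as a decoupled linear species, and (i)
persists for small $\delta$. Now $\widetilde W=N^s\cdot u$ for some $N^s\perp\Gamma$, and
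$N^s\cdot J(s)=\int_{-\infty}^sy\widetilde W'<0$. Hence, $N^s$ is supporting at $s$.

{\em Step 5: End of the proof.}
We have $f\perp\Gamma$ and $f\cdot A\Gamma=2$. After an orthogonal change of the linear
species and multiplication of $(u,J,\ell,\Gamma)$ by a positive constant, by which the
$\kappa_i$ are divided, we may assume that $\Gamma=e_1$ and $f/|f|=e_2$. Then $a_{21}>0$.
Changing the signs of the other linear species if necessary gives $a_{i1}\ge0$; for the
species of Step 3, $a_{i1}=0$.

Replace $m_2=1$ by $1+\kappa u_2$ with small $\kappa>0$, apply Lemma \ref{lem.corr}, and
normalize species~2. Then $M_2(0)=-J_2(0)<0$ and $M_2(b)=bu_2(b)-J_2(b)>0$. Finally,
reparametrize $g$ near $0$ so that its support starts at a small $a>0$, and apply Lemma
\ref{lem.corr} again. Both changes preserve (i): near the endpoints, $\ell\cdot J$ and
$\ell\cdot u'$ equal $g$ times nonvanishing functions, and elsewhere there is a uniform
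margin. They also preserve (iv), because a small multiple of $e_2$ can be added to $N^s$ to
restore $N^s\cdot u'(s)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Realization of the force by obstacles}\label{sec.obst}

From now on, $\Gamma=e_1$. An \emph{obstacle} is an affine function
$v_j(u)=c_j+N_j\cdot u$ with $N_j\perp e_1$. Given a model, data $u^\pm$, and $K\ge0$
obstacles, the \emph{right branch} is the locally Lipschitz solution to \eqref{3.ode} on
$[0,\infty)$ that continues the right tail and satisfies
\begin{equation}\label{4.obst}
  \ell=\sum_{j=1}^K\nu_jN_j,\qquad \nu_j\ge0,\quad v_j(u)\ge0,\quad \nu_jv_j(u)=0.
\end{equation}
The \emph{left branch} is the force-free continuation of the left tail to $(-\infty,0]$.
The \emph{jump} is $(u,J)(0+)-(u,J)(0-)\in\R^{2n}$. Admissible and supporting vectors are
defined for a pair of branches as before; in particular, $0\pm$ are not minimum points for
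an admissible vector.

A \emph{shooting family} is a continuous family of models, data $u^\pm$, and $K$ obstacles,
parametrized by the closure $\mathcal B$ of a bounded open set in $\R^{2n}$, such that
\begin{itemize}
\item for every parameter, both branches exist and $N_1,\ldots,N_K$ are admissible;
\item the jump does not vanish on $\pa\mathcal B$ and has nonzero Brouwer degree.
\end{itemize}
By Lemma \ref{lem.obst}, the jump is continuous, and a small perturbation of a shooting
family is again a shooting family.

\begin{proposition}[Obstacles]\label{prop.shoot}
There exists a shooting family with $a_{i1}>0$ for all $i$ and $N_1=-e_{i_0}$ for some
$i_0\ge2$.
\end{proposition}

\begin{proof}
We modify the profile of Proposition \ref{prop.relax} until \eqref{1.cond} holds.

{\em Step 1: The endpoints.}
Let $s\in\{a,b\}$ and let $\delta_0\in(0,a)$ be small. Since $u_2'(s)\ne0$, for
$|y-s|\le\delta_0$ there is a small $\tau$ such that
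\begin{equation}\label{4.tau}
  (N^s-\tau e_2)\cdot u'(y)=0,
\end{equation}
and $N^s-\tau e_2$ is then supporting at $y$. Add to the force the terms
$\eps\chi_s(y)(N^s-\tau e_2)$, where $\chi_s\ge0$ is smooth and positive exactly for
$|y-s|<\delta_0$. Here, $\tau=\tau(y,u,J,\eps)$ is defined by \eqref{4.tau}, with $u'$
computed from \eqref{3.ode} for the new force; the implicit function theorem applies for
small $\eps$. Lemma \ref{lem.corr} restores a forced profile for some small $\eps>0$.

Set $a'=a-\delta_0$ and $b'=b+\delta_0$. Now $\ell\cdot J<0$ in $(a',b')$, and $\ell(s)$ is
supporting at $s$ for $s\in(a',a]\cup[b,b')$. By (ii) and \eqref{4.tau},
$\ell\cdot u'=\varsigma^2$, where $\varsigma\ge0$ is smooth and positive exactly in $(a,b)$.

{\em Step 2: The spiral.}
Add two decoupled species, written as one complex function $Z$, with diagonal entries one
and a constant mobility $m_Z$. Until Step 4, we set $1/m_Z=0$; this causes no difficulty at
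infinity, where $Z$ is constant and its flux vanishes. With
$\vartheta(y)=\int_0^ys\varsigma(s)ds$ and $\lambda\vartheta(b)\in2\pi\N$, let
$$
  J_Z=\lambda^{-1}(e^{\mathrm i\lambda\vartheta}-1),\qquad
  Z'=\mathrm i\varsigma e^{\mathrm i\lambda\vartheta},\qquad \ell_Z=-Z'.
$$
The contribution to $\ell\cdot u'$ is $-\varsigma^2$. The contribution to $\ell\cdot J$ is
$O(1/\lambda)$ and supported in $[a,b]$. Fix $\lambda$ large, with at least two turns. Then
\begin{equation}\label{4.local}
  \ell\cdot u'=0,\qquad\ell\cdot J<0\quad\mbox{in }(a',b').
\end{equation}
By continuity, $\ell(s)$ is supporting at $s$ for all $s\in(a',b')$ outside a compact
interval $I_0\subset(a,b)$. For $s\in I_0$, \eqref{4.local} gives
\begin{equation}\label{4.semi}
  \ell(s)\cdot(u(r)-u(s))\ge-C\min\{1,|r-s|^2\},\quad r\in\R.
\end{equation}

{\em Step 3: Splitting of species 2.}
Write $V=u_2$, and let $I_1\subset(a,b)$ be a compact interval containing $I_0$ in its
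interior. For small $\eta\ge0$, there are functions $f_\rho(y)$, smooth in
$(\rho,y)\in I_1\times\R$, with the following properties:
\begin{itemize}
\item $f_\rho=V$ outside a fixed compact interval $I_2\subset(a,b)$;
\item $f_\rho(y)=(y-\rho)^2$ for small $|y-\rho|$, and
$f_\rho(y)\ge c\min\{1,|y-\rho|^2\}$ with $c>0$ independent of $\eta$;
\item $\int_a^\rho f_\rho=-M_2(a)-\eta$ and $\int_\rho^bf_\rho=M_2(b)+\eta$.
\end{itemize}
Indeed, start from a family with the first two properties and with small integrals over
$(a,b)$. By (iii), the third property is reached by adding positive multiples of two
bumps, one on each side of $I_1$. The flux $j_\rho=yf_\rho-M_2(a)-\int_a^yf_\rho$ satisfies
$j_\rho'=yf_\rho'$, $j_\rho=J_2$ outside $I_2$, and $j_\rho(\rho)=\eta$.

Let $\omega\ge0$ be smooth and supported in the interior of $I_1$. For $\eta,\delta>0$, set
\begin{gather*}
  V_\rho=f_\rho+\delta^2V,\qquad J^\rho=j_\rho+\delta^2J_2,\qquad
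  d\theta(\rho)=\frac{\delta\omega(\rho)}{\pi\eta}d\rho,\\
  V^\circ=V-\int V_\rho\,d\theta,\qquad J^\circ=J_2-\int J^\rho d\theta.
\end{gather*}
Suppose for the moment that species 2 is replaced by $V^\circ$ and the continuum of
species $V_\rho\,d\theta$, all normalized, and that their sum takes the place of $u_2$ in
the quadratic form of $A$. Then $\ell(s)\cdot u(r)$ changes by
$$
  D(r,s)=\int V_\rho(r)\frac{J^\rho(s)}{V_\rho(s)}d\theta(\rho)
  +V^\circ(r)\frac{J^\circ(s)}{V^\circ(s)}-V(r)\frac{J_2(s)}{V(s)}.
$$
This vanishes for $s\notin I_2$, since all the quotients then agree. As $\delta\to0$,
\begin{equation}\label{4.D}
  D(r,s)\to\omega(s)V(s)^{-1/2}f_s(r)
\end{equation}
uniformly in $\R\times[a,b]$, and locally uniformly with all derivatives. To see this, note
that the last two terms of $D$ add up to $O(\delta)$, and so does the part of the integral
with $\rho$ away from $s$. Near $\rho=s$, the substitution $\rho=s+\delta z$ turns
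$\delta\,d\rho/(\pi V_\rho(s))$ into $dz/(\pi(z^2+V(s)))$, and we may differentiate under
the integral and use dominated convergence. In the same way, the change of $\ell\cdot J$
tends to $\eta\omega V^{-1/2}$. The change of $\ell\cdot u'$ is $\pa_rD(s,s)$, which tends
to zero with all derivatives because $f_s'(s)=0$.

We first choose $\omega$ so large on $I_0$ that the limit in \eqref{4.D} strictly dominates
the right-hand side of \eqref{4.semi}. We then choose $\eta$ so small that
$\ell\cdot J+\eta\omega V^{-1/2}<0$ on $[a,b]$, and after that we choose $\delta$ small.
Next, we replace $\theta$ by a Riemann sum with nodes $\rho_l$ and weights $\theta_l>0$.
Denote the new variables by $w_0=V^\circ$ and $w_l=\theta_lV_{\rho_l}$. To make the
quadratic form positive definite, we add a small positive multiple of
$$
  \sum_{l\ge1}\Big(w_l-\theta_l(1+\delta^2)\sum_{k\ge0}w_k\Big)^2.
$$
Each bracket vanishes along the profile outside $I_2$. Hence, the resulting error in
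$\ell\cdot u'=0$ is supported in $I_2$, where $\varsigma>0$, and it is as small as we like in
$C^2$. We remove it by adding it to $\varsigma^2$ in the definition of the spiral, keeping
the number of turns fixed.

We have obtained a forced profile with $\ell=\chi N$, where $\chi\ge0$ is smooth and positive
exactly in $(a',b')$, $N$ is smooth on $[a',b']$, and
\begin{equation}\label{4.supp}
  N(s)\mbox{ is supporting at }s\quad\mbox{for every }s\in[a',b'].
\end{equation}
The first column of $A$ is still nonnegative and not parallel to $e_1$, and (v) still holds.

{\em Step 4: A family with prescribed jumps.}
Let $\zeta$ be the orthogonal projection of $u'-\chi A^{-1}N$ onto $e_1^\perp$. It does not
vanish on $[a',b']$, since $\zeta\cdot N=-\chi N\cdot A^{-1}N$ in the interior and $V'\ne0$
at the endpoints. Choose a compact interval $I_3\subset(a,b)$ on which $Z'$ makes a full
turn. For small $\psi\perp e_1$, smooth and supported in $I_3$, continue the right tail with
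the force $\chi(N+\psi+\tau\zeta)$, where $\tau$ is determined by
$$
  (N+\psi+\tau\zeta)\cdot A^{-1}\big(J/m-\chi(N+\psi+\tau\zeta)\big)=0.
$$
This is solvable near the given profile, where the $\tau$-derivative equals $|\zeta|^2$.

We claim that the derivative of the jump with respect to $\psi$ is onto. The variations
available on $I_3$ are those that satisfy the linearizations of $\ell_1=0$ and
$\ell\cdot u'=0$. The spiral enters only the second equation, through
$-2Z'\cdot\delta Z'$. We use the component of $\delta Z'$ along $Z'$ to satisfy this
equation. The proof of Lemma \ref{lem.corr} then shows that the end values of all other
species can be prescribed. It remains to control $Z$ and $J_Z$ by variations
$\delta Z'=\mathrm i\varphi Z'$ with real $\varphi$. If
$\varphi\mapsto(\int\delta Z',\int y\,\delta Z')$ were not onto $\mathbb C^2$, then $Z'$
would be parallel to a nonzero affine function $c_1+c_2y$ on $I_3$. This is impossible for a
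full turn, and the claim follows.

The equations are smooth in $1/m_Z$. By the implicit function theorem, we can therefore fix
a finite $m_Z$ and find a smooth family of solutions, parametrized by a small closed ball
$\mathcal B\subset\R^{2n}$ around zero, whose jump equals the parameter. Since $a'>0$,
property \eqref{4.supp} holds for the whole family, with $N+\psi+\tau\zeta$ renamed $N$.

{\em Step 5: Finitely many obstacles.}
Denote this family by $(\bar u,\bar J)$. Take a grid $(s_j)$ of mesh size $h$ in $[a',b']$
and the obstacles $v_j(u)=N(s_j)\cdot(u-\bar u(s_j))$. By \eqref{4.supp} and compactness,
\begin{equation}\label{4.quad}
  v_j(\bar u(r))\ge c\min\{1,|r-s_j|^2\}.
\end{equation}
Let $(u,J)$ be the right branch of the obstacle problem. It equals $(\bar u,\bar J)$ for
$y\ge b'$. Where $\nu_j>0$, we have $N(s_j)\cdot(u-\bar u)=-v_j(\bar u)\le0$. Comparison
with the nearest grid point gives $N\cdot(u-\bar u)\ge-Ch$ on $[a',b']$. Hence,
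\begin{equation}\label{4.E}
  E=\tfrac12(u-\bar u)\cdot A(u-\bar u)+\tfrac12|M-\bar M|^2
\end{equation}
satisfies $-E'\le CE+(\ell-\bar\ell)\cdot(u-\bar u)\le CE+Ch$ as long as $E$ is small. By
Gronwall's lemma, the right branch exists and is within $O(h^{1/2})$ of $(\bar u,\bar J)$.
For small $h$, the jump has degree one. By \eqref{4.quad}, the minimum points of $v_j(u)$
are within $O(h^{1/4})$ of $s_j$, so all $N(s_j)$ are admissible.

Finally, we add the obstacle $c-u_{i_0}$, with $c$ so large that it is never touched, and
list it first. A small increase of the entries $a_{i1}=a_{1i}$ completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence of the self-similar profile}\label{sec.rem}

\begin{lemma}[Replacing an obstacle by a species]\label{lem.rem}
Consider a shooting family with $n$ species, $K\ge1$ obstacles, and $a_{i1}>0$ for all $i$.
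For every sufficiently small $\eps>0$, there exists a shooting family with $n+1$ species
$(u,v)$ and the obstacles $v_1,\ldots,v_{K-1}$ whose matrices have a positive first column
and belong to quadratic forms
\begin{equation}\label{5.form}
  u\cdot Au+\eps^{-1}(v-N_K\cdot u+\mu u_1)^2,\qquad\mu>0.
\end{equation}
\end{lemma}

\begin{proof}
We mark the given branches by bars and write $N=N_K$, $\bar\nu=\bar\nu_K$. Lowering $c_K$ to
$c=-\min N\cdot\bar u$ does not change the branches, and $\bar v=c+N\cdot\bar u\ge0$ has a
zero. By admissibility and compactness, there is $\eta>0$ such that, for all parameters,
\begin{equation}\label{5.eta}
  \{\bar v\le\eta\}\subset[\eta,1/\eta],\qquad
  N\cdot\bar J\le-\eta\quad\mbox{on }\{\bar v\le\eta\}.
\end{equation}

The new species has mobility $v/w$ and flux $J_v$. We introduce two new parameters
$(z_1,z_2)\in[-r,r]\times[\eps^3,r]$ and set
\begin{gather*}
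  h=\sqrt{\eps w},\qquad\mu=hz_2,\qquad\widetilde N=N-\mu e_1,\\
  v^+=c-\eps+N\cdot u^+,\qquad v^-=c-\eps+N\cdot u^-+z_1.
\end{gather*}
The positive numbers $r$, $\eps$, $w$ are chosen small in this order. Constants are
independent of them, and $o(1)$ refers to $w\to0$, uniformly in the parameters. In the
variables
$$
  q=v-(c-\eps)-\widetilde N\cdot u,\qquad I=J_v-\widetilde N\cdot J,\qquad\nu=-wJ_v/v,
$$
system \eqref{3.ode} for the form \eqref{5.form} reads
\begin{equation}\label{5.sys}
  J'=e_1+yu',\quad Au'=J/m-\nu\widetilde N-\ell,\qquad I'=\mu+yq',\quad q'=-\eps\nu,
\end{equation}
where $\ell$ is the force of the remaining obstacles.

{\em Step 1: The tails.}
We repeat the contraction argument of Lemma \ref{lem.tail}, uniformly in $w$. Let
$\xi=(u-u^++e_1\log y,\,v-v^+)$ be given and small on $[Y,\infty)$. It determines $m$ and
$v$, and $(J,I)$ solves the linear system
\begin{align*}
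  J'&=yA^{-1}(J/m)+e_1+\frac{wy}{v}(\widetilde N\cdot J+I)A^{-1}\widetilde N,\\
  I'&=\frac{h^2y}{v}I+hz_2+\frac{h^2y}{v}\widetilde N\cdot J.
\end{align*}
Use the norms $\|J\|=\sup y|J|$ and $\|I\|=\sup(1+hy)|I|$. Integrating from infinity and
using $\int_y^\infty e^{-c_0h^2(s^2-y^2)}ds\le C/(h(1+hy))$, we find that
$$
  \|J\|\le C\big(1+w\|J\|+(w/h)\|I\|\big),\qquad\|I\|\le C\big(z_2+h\|J\|\big).
$$
Since $w$, $h$, and $w/h$ tend to zero, the linear system is uniquely solvable with bounded
norms. The same estimates show that $(J,I)$ is uniformly Lipschitz continuous in $\xi$. The
new value of $\xi$ is
$$
  \frac{\hat J}{y}-\int_y^\infty\frac{\hat J}{s^2}ds,\qquad
  \hat J=(J,\widetilde N\cdot J+I).
$$
This defines a contraction for some $Y>1/\eta$ independent of $\eps$ and $w$, and the fixed
point satisfies $\xi=O(1/y)$. We take $Y$ so large that no obstacle is touched on
$[Y,\infty)$.

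The last term in the equation for $J$ is $O(w/h)$. Hence, $u-\bar u$ and $J-\bar J$ tend to
zero uniformly on $[Y,\infty)$. Moreover, locally uniformly in $y$,
$$
  I(y)=-\int_y^\infty\big(hz_2+O(h^2)\big)\exp\Big(-h^2\int_y^s\frac{t\,dt}{v(t)}\Big)ds
  =-z_2\sqrt{\pi v^+/2}+o(1).
$$
A constant flux does not contribute to $\xi$, so $v\to\bar v-\eps$ uniformly and
$q(Y)=o(1)$.

The left tail is treated by reflection, and there $v\to\bar v-\eps+z_1\ge\eta/2$. On
$[-Y,0]$, system \eqref{5.sys} is then a regular perturbation with $\nu\to0$. Thus, the left
branch exists, $u-\bar u$ and $J-\bar J$ tend to zero on it, and
\begin{equation}\label{5.left}
  q(0-)=z_1+o(1),\qquad I(0-)=z_2\sqrt{\pi v^-/2}+o(1).
\end{equation}

{\em Step 2: The right branch.}
We solve from $Y$ towards $0$, and a dot denotes $-d/dy$. Consider an interval $(y_0,Y]$ on
which $v>0$ and on which $u-\bar u$, $J-\bar J$, $q$, and $I$ are bounded by a small
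constant, depending only on the given family. By \eqref{5.eta}, $J_v\le-\eta/2$ where
$\bar v\le\eta$, and $v\ge\eta/2$ elsewhere. Thus,
\begin{equation}\label{5.nu}
  \nu\ge\frac{w\eta}{2v}\quad\mbox{on }\{\bar v\le\eta\},\qquad
  |\nu|\le Cw\quad\mbox{on }\{\bar v>\eta\}.
\end{equation}
Since $\ell\cdot\dot u=0$ a.e., multiplying the equation for $u$ by $\dot u$ gives
$\nu\widetilde N\cdot\dot u\ge-C$. Hence, $\dot v\ge\eps\nu-C$ whenever $\nu\ge1$. In view of
\eqref{5.nu}, $v$ cannot reach zero.

Let $E$ be as in \eqref{4.E} and $\mathcal E=E+q^2/(2\eps)$. The common obstacles give a
nonpositive contribution to $\dot{\mathcal E}$, so
$$
  \dot{\mathcal E}\le C\mathcal E+\nu\big(\widetilde N\cdot(u-\bar u)+q\big)
  -\bar\nu N\cdot(u-\bar u).
$$
For small $w$, we have $\mu|u_1|\le\eps$ and $\mu|\bar u_1|\le\eps$. By \eqref{5.nu},
$|\nu v|\le Cw$, $\bar\nu\bar v=0$, and $0\le\bar\nu\le C$,
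\begin{align*}
  \nu\big(\widetilde N\cdot(u-\bar u)+q\big)
  &=\nu(v-\bar v+\eps+\mu\bar u_1)\le2\eps\nu+Cw=2\dot q+Cw,\\
  -\bar\nu N\cdot(u-\bar u)&=-\bar\nu(v+\eps+\mu u_1-q)\le C|q|.
\end{align*}
Let $Q=\sup_{(y_0,Y]}|q|$. Gronwall's lemma yields
\begin{equation}\label{5.E}
  E+\frac{q^2}{2\eps}\le CQ+o(1).
\end{equation}
It follows that $Q\le C\eps$, $E\le C\eps$, and, integrating $I'=\mu+yq'$ by parts,
$|I|\le C(r+\eps)$. These bounds improve the assumed ones. Therefore, the right branch
exists down to $y=0$, and we may take $y_0=0$. The remaining obstacles stay admissible.

{\em Step 3: The sign of the new flux.}
At a zero of $\bar v$, we have $0<v=N\cdot(u-\bar u)-\eps+q+o(1)$. By \eqref{5.E}, this
gives $\eps\le C\sqrt Q+Q+o(1)$, and hence $Q\ge\eps^2/C$ for small $w$. Since
$\dot q=\eps\nu\ge-Cw$, we have $q(0+)=Q+o(1)$. By \eqref{5.eta} and \eqref{5.nu}, $\nu$ is
nonnegative and supported in $[\eta,1/\eta]$, up to an error $O(w)$. Consequently,
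\begin{equation}\label{5.P}
  \eps^2/C\le P:=\eps\int_0^Yy\nu\,dy\le C\eps.
\end{equation}

{\em Step 4: The degree.}
The jump of $(u,J)$ differs from the given one by $O(\sqrt\eps)$. By \eqref{5.left}, the
jumps of $q$ and $I$ are
$$
  -z_1+O(\eps)\qquad\mbox{and}\qquad
  P-z_2\big(\sqrt{\pi v^+/2}+\sqrt{\pi v^-/2}\big)+o(1).
$$
By \eqref{5.P}, the second one is positive for $z_2=\eps^3$ and negative for $z_2=r$. Thus,
the linear homotopy from the full jump to the product of the given jump with
$(-z_1,r/2-z_2)$ has no zeros on the boundary of $\mathcal B\times[-r,r]\times[\eps^3,r]$.
The degree is therefore nonzero. Passing from $(q,I)$ back to $(v,J_v)$ multiplies the jump
by a triangular matrix with unit diagonal, which preserves the degree. Finally, the first
column of the new matrix has the positive entries $a_{i1}+o(1)$ and $\mu/\eps$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.prof}.}
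Start from Proposition \ref{prop.shoot} and apply Lemma \ref{lem.rem} until only the
obstacle with $N_1=-e_{i_0}$ is left. Replace $N_1$ by $-e_{i_0}-\delta\sum_{i\ge2}e_i$ with
small $\delta>0$, and apply the lemma once more. All components of $-N_1$ except the first
are now positive. Hence, for small $\eps$, the matrices of \eqref{5.form} have only positive
entries. We have found a shooting family without obstacles whose matrices satisfy (H).

Now let $\gamma>0$ be small. Set $\kappa_1=\gamma$ and keep $\Gamma_1=1$. For $i\ge2$, set
$\Gamma_i=\gamma/\kappa_i$ if $\kappa_i>0$, and $\kappa_i=\Gamma_i=\sqrt\gamma$ otherwise. By
Lemma \ref{lem.tail} and continuous dependence for ordinary differential equations, the
branches exist, and the jump converges uniformly as $\gamma\to0$. Since the degree is
nonzero, the jump vanishes for some parameter. This gives a smooth solution to \eqref{3.ode}
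on $\R$ with $\ell=0$. After normalizing all species, we obtain a positive solution $U$ to
\eqref{1.prof} with a matrix satisfying (H). The behavior at infinity follows from Lemma
\ref{lem.tail} and $AU'=J/U$.

To increase the number of species by one, split $U_n$ into two equal halves, insert
$u_n+u_{n+1}$ for $u_n$ in the quadratic form, and add $\delta(u_n-u_{n+1})^2$ with small
$\delta>0$. This preserves \eqref{1.prof} and (H). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Blow-up on the torus}\label{sec.blow}

We turn to Theorem \ref{thm.blow}. It suffices to treat $d=1$, since the solution may be
independent of $x_2,\ldots,x_d$. It also suffices to treat small $\sigma\ge0$: if $u$ solves
\eqref{1.eq}, then $\Lambda u(x,\Lambda t)$ solves it with $\Lambda\sigma$ in place of
$\sigma$. We put the blow-up time at $t=0$ and work with $-1<t<0$.

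{\em Step 1: Preparations.}
Let $u^*$ be given by \eqref{1.ss}, and set $\beta=2+\gamma$ and
$\rho=(|x|^\beta+|t|)^{1/\beta}$. Then
\begin{equation}\label{6.ustar}
  C^{-1}\rho^{-\gamma}\le u_i^*\le C\rho^{-\gamma},\qquad
  |\pa_x^ku^*|\le C_k\rho^{-\gamma-k},
\end{equation}
and $u^*$ is smooth up to $t=0$ for $x\ne0$. Indeed, the cases $k\le1$ follow from Theorem
\ref{thm.prof}. Thus, for $1/2<|x|<2$, $u^*$ is uniformly Lipschitz continuous in $x$ and, by
the equation, H\"older continuous in $t$. The system for $A^{1/2}u^*$ has the symmetric
positive definite diffusion matrix $A^{1/2}\operatorname{diag}(u^*)A^{1/2}$. Interior
Schauder estimates \cite{Sch96} bound all derivatives, and scaling gives \eqref{6.ustar}.

Define
$$
  \mathcal Q(\phi,\psi)_i=\pa_x\big(\phi_i\pa_x(A\psi)_i\big),\qquad
  \mathcal L_w\phi=\pa_t\phi-\mathcal Q(w,\phi)-\mathcal Q(\phi,w).
$$
For some $\delta\in(0,\gamma)$ to be fixed below, let $\omega=\rho^{2\gamma-2\delta-1}$. On
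$\R\times(-1,0)$ or $\T\times(-1,0)$, we use the spaces $\mathcal X$ and $\mathcal Y$ with
norms
\begin{align*}
  \|f\|_{\mathcal Y}^2&=\iint\omega\rho^\beta|f|^2dxdt,\\
  \|\phi\|_{\mathcal X}^2&=\sup_t\sum_{k=0}^1\int\omega\rho^{2k}|\pa_x^k\phi|^2dx
  +\sum_{k=0}^2\iint\omega\rho^{2k-\beta}|\pa_x^k\phi|^2dxdt+\|\pa_t\phi\|_{\mathcal Y}^2.
\end{align*}
On the torus, $\rho$ is bounded. The Sobolev inequality on intervals of length comparable to
$\rho$ then gives
\begin{equation}\label{6.sob}
  |\phi|\le C\rho^{\delta-\gamma}\|\phi\|_{\mathcal X},\qquad
  \int_{-1}^0\sup_x\big(\rho^\gamma|\pa_x\phi|^2\big)dt\le C\|\phi\|_{\mathcal X}^2.
\end{equation}
Using the first bound for the terms $\phi\,\pa_x^2\psi$ and the second one for
$\pa_x\phi\,\pa_x\psi$, we obtain on the torus
\begin{equation}\label{6.bil}
  \|\mathcal Q(\phi,\psi)\|_{\mathcal Y}\le C\|\phi\|_{\mathcal X}\|\psi\|_{\mathcal X},\qquad
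  \|\pa_x^2\phi\|_{\mathcal Y}\le C\|\phi\|_{\mathcal X}.
\end{equation}

{\em Step 2: The linear problem on the line.}
We claim that, for suitable $\delta$ and for all $f$ in a closed subspace of $\mathcal Y$ of
finite codimension, the solution to $\mathcal L_{u^*}\phi=f$, $\phi(-1)=0$, satisfies
\begin{equation}\label{6.lin}
  \|\phi\|_{\mathcal X}\le C\|f\|_{\mathcal Y}.
\end{equation}
The linear problems of this step are solved by exhausting $\R$ with Dirichlet problems. The
energy estimates below give existence and, with cut-off functions, uniqueness in polynomially
weighted $L^2$ spaces.

Write $\phi=\lambda^{-\gamma}\Phi(y,s)$ and $f=\lambda^{-\gamma-\beta}F(y,s)$ with
$y=x/\lambda$ and $s=-\log\lambda$. Then
$$
  \pa_s\Phi=L\Phi+F,\qquad
  L\Phi=\mathcal Q(U,\Phi)+\mathcal Q(\Phi,U)-\gamma\Phi-y\pa_y\Phi.
$$
Let $\mathcal H$ be the Hilbert space with
$\|\Phi\|_{\mathcal H}^2=\int(1+y^2)^{-2}\Phi\cdot A\Phi\,dy$. In the energy identity, the
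last two terms of $L$ produce a zeroth-order coefficient that tends to $-\gamma-3/2$ at
infinity. The first two produce the dissipation and a coefficient $O(|y|^{-\beta})$. Hence,
for $F=0$ and large $R$,
$$
  \frac{d}{ds}\|\Phi\|_{\mathcal H}^2+2\|\Phi\|_{\mathcal H}^2
  +c\|\pa_y\Phi\|_{L^2(-R,R)}^2\le C\|\Phi\|_{L^2(-R,R)}^2.
$$
By the Aubin--Lions lemma, the map from the initial value to
$\Phi\in L^2((-R,R)\times(0,s))$ is compact. Thus, the strongly continuous semigroup $e^{sL}$
has essential norm at most $e^{-s}$. It follows \cite[Section V.3]{EnNa00} that the spectrum
of $L$ in $\{\operatorname{Re}z\ge-1/2\}$ consists of finitely many eigenvalues of finite
multiplicity, and that $e^{sL}=O(e^{-s/2})$ on the complementary invariant subspace.

Fix $\delta\in(0,\gamma)$ such that no eigenvalue has real part $-\delta$, and let $\Pi$ be
the spectral projection for $\{\operatorname{Re}z>-\delta\}$. A change of variables shows
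that $\|e^{\delta s}F\|_{L^2(\mathcal H)}\le C\|f\|_{\mathcal Y}$. We impose the finitely many
continuous conditions $\int e^{-sL}\Pi F(s)ds=0$. Then
$\Pi\Phi(s)=-\int_s^\infty e^{(s-s')L}\Pi F(s')ds'$. Young's convolution inequality, applied
to this formula and to Duhamel's formula for $(1-\Pi)\Phi$, gives
$\|e^{\delta s}\Phi\|_{L^2(\mathcal H)}\le C\|f\|_{\mathcal Y}$. In the original variables,
this implies that
\begin{equation}\label{6.core}
  \iint_{\{\rho^\beta\le\Lambda|t|\}}\omega\rho^{-\beta}|\phi|^2dxdt
  \le C_\Lambda\|f\|_{\mathcal Y}^2\quad\mbox{for every }\Lambda>0.
\end{equation}

For the remaining region, use the test function $\widetilde\omega A\phi$, where
$\widetilde\omega=\omega(1+\Lambda|t|\rho^{-\beta})$ and $\Lambda\ge2$. We have
$|\pa_x\widetilde\omega|\le C\widetilde\omega/\rho$, and \eqref{6.ustar} yields
\begin{align*}
  \frac{d}{dt}\int\widetilde\omega\,\phi\cdot A\phi\,dx
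  &+c\int\widetilde\omega\rho^{-\gamma}|\pa_x\phi|^2dx\\
  &\le\int(\pa_t\widetilde\omega+C\widetilde\omega\rho^{-\beta})\phi\cdot A\phi\,dx
  +\int\widetilde\omega\rho^\beta|f|^2dx,
\end{align*}
with constants independent of $\Lambda$. Since
$\pa_t(|t|\rho^{-\beta})=-|x|^\beta\rho^{-2\beta}$, we have
$\pa_t\widetilde\omega\le(C-\Lambda/4)\widetilde\omega\rho^{-\beta}$ on
$\{\rho^\beta\ge\Lambda|t|\}$. For large $\Lambda$, this inequality and \eqref{6.core} bound the
term $k=0$ in the first sum and the terms $k\le1$ in the second sum of
$\|\phi\|_{\mathcal X}^2$. The test function $-\pa_x(\omega\rho^2A\pa_x\phi)$ bounds the
other two terms, and the equation bounds $\pa_t\phi$. This proves \eqref{6.lin}.

{\em Step 3: The linear problem on the torus.}
Let $\hat u_i=\chi u_i^*+1-\chi$, where $\chi\in C_c^\infty((-1/2,1/2);[0,1])$ equals one for
$|x|\le1/4$. We claim that there are $T_1>0$ and a bounded linear map
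$\mathcal G:\mathcal Y\to\mathcal X$ on the torus such that
\begin{equation}\label{6.G}
  \mathcal L_{\hat u}\mathcal Gf=f\quad\mbox{in }\T\times(-T_1,0).
\end{equation}

By a partition of unity, write $f=f_1+f_2$ with supports in $\{|x|\le1/8\}$ and
$\{|x|\ge1/16\}$. For $f$ in a closed subspace $\mathcal Y_0$ of finite codimension, Step 2
gives a solution $\phi_1$ with right-hand side $f_1$. Let $w$ be smooth and positive on
$\T\times[-1,0]$ with $w=\hat u$ for $|x|\ge1/32$, and let $\phi_2$ solve the uniformly
parabolic problem $\mathcal L_w\phi_2=f_2$, $\phi_2(-1)=0$. Set
$\mathcal Rf=\chi_1\phi_1+\chi_2\phi_2$, where $\chi_1$, $\chi_2$ are cut-off functions
supported in $\{|x|<1/4\}$, $\{|x|>1/32\}$ and equal to one on the two sets above.

Then $\mathcal L_{\hat u}\mathcal Rf-f$ consists of commutators of order one, supported away
from $x=0$. They depend compactly on $f$ by the Aubin--Lions lemma. Hence,
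$\mathcal L_{\hat u}\mathcal R:\mathcal Y_0\to\mathcal Y$ is a Fredholm operator. Functions that
vanish near $t=0$ are dense in $\mathcal Y$. Therefore, the range has a finite-dimensional
complement whose elements all vanish on some interval $(-T_1,0)$. We define $\mathcal G$ by
projecting onto the range along this complement, applying a bounded right inverse of
$\mathcal L_{\hat u}\mathcal R$, and then applying $\mathcal R$. This proves \eqref{6.G}.

{\em Step 4: End of the proof.}
The error $g=\sigma\pa_x^2\hat u+\mathcal Q(\hat u,\hat u)-\pa_t\hat u$ equals
$\sigma\pa_x^2u^*$ for $|x|\le1/4$ and is bounded elsewhere. Thus, uniformly for
$0\le\sigma\le1$,
$$
  \omega\rho^\beta|g|^2\le C\rho^{\gamma-2\delta-3},\qquad
  \iint\rho^{\gamma-2\delta-3}dxdt\le C\int_0^2r^{2\gamma-2\delta-1}dr<\infty,
$$
because $\delta<\gamma$. Hence, $\|\mathbf 1_{\{t>-2T\}}g\|_{\mathcal Y}\to0$ as $T\to0$. By
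\eqref{6.bil}, for small $\sigma$ and small $T<T_1/2$, the map
$$
  \phi\mapsto\mathcal G\big(\mathcal Q(\phi,\phi)+\sigma\pa_x^2\phi+\mathbf 1_{\{t>-2T\}}g\big)
$$
is a contraction on a small ball of $\mathcal X$. For its fixed point, $u=\hat u+\phi$ solves
\eqref{1.eq} in $\T\times(-2T,0)$, and $|\phi_i|\le\hat u_i/2$ by \eqref{6.sob}. Functions in
$\mathcal X$ are locally H\"older continuous for $t<0$, so $u$ is smooth by interior Schauder
estimates. Restricting $u$ to $[-T,0)$ and shifting the time gives \eqref{2.rate}. This
proves Theorem \ref{thm.blow}. \qed

\subsection*{Proof of Corollary \ref{cor}.}
Let $v$ be a bounded weak solution with datum $u^0$, and let $u$ be the solution of Theorem
\ref{thm.blow}. We use the relative entropy
$H=\sum_i\int_{\T^d}(v_i\log(v_i/u_i)-v_i+u_i)dx$, as in \cite{JPZ22}. With $w=v-u$, we have
$$
  \frac{dH}{dt}\le-\sum_{i,j=1}^n\int_{\T^d}a_{ij}\na w_j\cdot(\na w_i-w_i\na\log u_i)dx
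  \quad\mbox{in }(0,T).
$$
This is justified by using $\log(v_i+\eps)$ in place of $\log v_i$ and letting $\eps\to0$,
since $\na v_i=0$ a.e.\ on $\{v_i=0\}$. The terms with $\sigma$ are nonpositive and have been
dropped. On $(0,T')$ with $T'<T$, the positive definiteness of $A$ bounds the right-hand side
by $C\|w\|_{L^2}^2$, and $\|w\|_{L^2}^2\le CH$ because $u$ and $v$ are bounded there.
Gronwall's lemma gives $v=u$ in $Q_T$, which contradicts \eqref{2.rate}.

Suppose that $\sigma>0$ and that $(u^\eps)$ is bounded in $L^\infty(Q_T)$ along a sequence
$\eps\to0$. Then $\na u_i^\eps=2(u_i^\eps)^{1/2}\na(u_i^\eps)^{1/2}$ is bounded in
$L^2(Q_T)$. The localization limit is therefore a bounded weak solution, which is
impossible. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}
\section{Auxiliary results}\label{aux}

Without force, \eqref{3.ode} is invariant under $(y,J)\mapsto(-y,-J)$. It is therefore
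enough to construct right tails.

\begin{lemma}[Tails]\label{lem.tail}
Consider a model with $\gamma\in[0,1/2]$ and a vector $u^+$ with $m(u^+)>0$. Let $u^f$ solve
$y(u^f)'=-\Gamma m(u^f)$, $u^f(1)=u^+$. For large $Y$, there is a unique solution to
\eqref{3.ode} on $[Y,\infty)$ with $\ell=0$, $J$ bounded, and $u=u^f+y^{-\gamma}\xi$, where
$\xi(\infty)=0$. It satisfies
$$
  m(u)=y^{-\gamma}m(u^++\xi),\qquad\xi=O(y^{-2}),\qquad J=O(y^{-1-2\gamma}).
$$
The number $Y$ and the constants are locally uniform in the model and in $u^+$, and
$(\xi,J)$ depends continuously on them in the supremum norm, including at $\gamma=0$.
\end{lemma}

\begin{proof}
With $\widetilde m=m(u^++\xi)$, the equations become
$$
  J'=y^{1+\gamma}A^{-1}(J/\widetilde m)+y^{-\gamma}\Gamma\widetilde m,\qquad
  \xi=y^{\gamma-1}J-(1-\gamma)\int_y^\infty s^{\gamma-2}J\,ds,
$$
the second one being the integrated form of $J'=y^{1-\gamma}\xi'$. For $\xi$ small in the
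supremum norm, $B=A^{-1}\operatorname{diag}(1/\widetilde m)$ is symmetric and uniformly
positive for the scalar product of $A$. Thus, for bounded $g$, the equation
$J'=y^{1+\gamma}BJ+g$ has a unique bounded solution, and
$$
  |J(y)|\le C\int_y^\infty e^{-c(s^{2+\gamma}-y^{2+\gamma})}|g(s)|ds
  \le Cy^{-1-\gamma}\sup_{s\ge y}|g(s)|.
$$
It follows that $\xi\mapsto y^{1+2\gamma}J$ is bounded and Lipschitz continuous. The second
equation then defines a contraction with constant $O(Y^{-2})$. By the uniform decay, this
map is continuous in the parameters, and so is its fixed point.
\end{proof}

\begin{lemma}[Correction]\label{lem.corr}
Consider a forced profile such that $\Gamma$ and $A\Gamma$ are linearly independent, and let
$0<y_1<y_2$. For small $\psi\in C_c^\infty((y_1,y_2);\Gamma^\perp)$, continue the right tail
with the force $\ell+\psi$. The derivative of $\psi\mapsto(u,J)(0)$ at $\psi=0$ is onto
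$\R^{2n}$.

Consequently, suppose that the model is changed slightly, or that a small smooth function of
$(y,u,J)$, supported in a fixed bounded range of $y\ge0$, is added to the force, and that
$\gamma=0$ and $\Gamma\cdot\ell=0$ are retained. Then a small additional force supported in
$(y_1,y_2)$ restores a forced profile with the same data $u^\pm$.
\end{lemma}

\begin{proof}
It is enough to reach every linearized state at $y_1$ from zero at $y_2$. By density in
$L^1$, we may use controls that are smooth on $[y_1,y_2]$ without compact support. The
variations satisfy $\delta J'=y\,\delta u'$. Since $\Gamma$ involves only linear species,
the only further restriction is $\Gamma\cdot\delta J=A\Gamma\cdot\delta u'$.

Take $z=\Gamma\cdot\delta u$ and $p=A\Gamma\cdot\delta u$ as two linear coordinates. For each
remaining coordinate $w$, the derivative is free, and the two end values $-\int w'$ and
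$-\int yw'$ are arbitrary. For $z$ and $p$, choose any function $j=\Gamma\cdot\delta J$ with
$j(y_2)=0$; then $z'=j'/y$ and $p'=j$. The four end values are
$$
  j(y_1),\qquad\frac{j(y_1)}{y_1}-\int\frac{j}{y^2}dy,\qquad-\int j\,dy,\qquad-\int yj\,dy,
$$
and these functionals are linearly independent. The last assertion follows from the implicit
function theorem on a $2n$-dimensional space of controls, which we project onto the new space
$\Gamma^\perp$ if $\Gamma$ changes.
\end{proof}

\begin{lemma}[Density]\label{lem.dense}
Every $g\in C_c^\infty(\R)$ can be approximated in the norm
$\|g\|=\|g\|_{C^1(-\infty,1]}+\int_{-\infty}^1|yg|dy$ by finite sums
$\sum_{k\ge3}c_k\phi_k$ with $\sum c_k=0$, where $\phi_k$ is defined in \eqref{3.phi}.
\end{lemma}

\begin{proof}
Let a continuous linear functional annihilate all these sums, and denote its value on
$y\mapsto e^{ty}$ by $h(t)$. Then $h$ is continuous for $t>0$, $|h(t)|\le C(t^{-2}+e^{2t})$,
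and
$$
  \int_0^\infty h(t)e^{-3t^2}(1-e^{-t^2})P(e^{-t^2})dt=0
$$
for all polynomials $P$. The Weierstrass theorem gives $h=0$. We can write $g=e^yG(e^y)$ with
$G\in C^1[0,e]$, so $g$ is a limit of functions $e^yP(e^y)$. Thus, the functional vanishes on
$g$, and the Hahn--Banach theorem gives the result.
\end{proof}

\begin{lemma}[Obstacle problem]\label{lem.obst}
Problem \eqref{3.ode}, \eqref{4.obst} is locally uniquely solvable in the direction of
decreasing $y$, from any state with $m>0$ and $v_j\ge0$. The solution continues as long as
it stays in a compact subset of $\{m>0\}$, and $\ell\cdot u'=0$ a.e. If both branches exist
and all $N_j$ are admissible, then the same holds for nearby models, data, and obstacles.
The branches depend continuously on them, and the $\nu_j$ are uniformly bounded.
\end{lemma}

\begin{proof}
In the variables $(u,M)$ and the time $-y$, the problem is a locally Lipschitz perturbation of
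the evolution generated by the normal cone of the polyhedron $\{v_1,\ldots,v_K\ge0\}$, taken
with respect to the scalar product of $A$. This operator is maximal monotone, which gives
local existence, uniqueness, and continuation \cite[Chapter III]{Bre73}. Since $v_j(u)'=0$
a.e.\ on $\{v_j(u)=0\}$, we have $\ell\cdot u'=0$. Hence, $|u'|+|\ell|\le C|J/m|$.

Admissibility implies that $v_j(u^+)>0$. Thus, no obstacle is touched near $+\infty$, and the
identity $\sum_j\nu_jv_j(u^+)=\ell\cdot(u^+-u)$ bounds the multipliers. For converging data,
these bounds give, on bounded intervals and as long as the solutions stay near the given
branch, a subsequence along which $(u,J)$ converges uniformly and $\nu_j$ converges
weakly-$*$. The limit satisfies \eqref{4.obst} and equals the given branch by uniqueness.
Together with Lemma \ref{lem.tail}, this proves existence and continuous dependence for
nearby data. Admissibility then persists.
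\end{proof}

\end{appendix}

\end{document}
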